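# Reachability of Communicating Automata with Overtaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider networks of finite automata whose unbounded channels let some messages overtake others. Each channel has its own policy, given by an arbitrary relation on classes of messages. FIFO, bag, flush and priority channels are special cases. We determine, for every topology and every choice of policies, whether reachability is decidable. The criterion can be checked in polynomial time, and it also applies to control-state reachability. We further show that reachability over a fixed topology is NL-complete, NP-complete, Ackermann-complete or undecidable, and we tell which case holds. The proofs translate channels into counters with nested zero tests, and counters back into channels.

## 1 Introduction

*Communicating automata* describe a protocol as finitely many finite-state processes connected by unbounded channels [3]. What can be verified about them depends on the order in which messages are delivered. With FIFO channels, reachability is decidable exactly when the topology has no undirected cycle [15,12]. With *bag* channels, which deliver in any order, every system is a Petri net, and all topologies are decidable. Topologies that mix the two were classified by Clemente, Herbreteau and Sutre [6].

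Many channels lie between these extremes. An urgent message may pass ordinary ones, a barrier may separate two unordered batches, and *flush channels* [2] offer barriers that act in one direction only. Such a discipline is a table saying which classes of messages may overtake which others. To our knowledge, the decidability frontier for these channels was unknown, even for a single flush channel between two processes. We settle the problem for all tables and all topologies.

*Single channels.* A channel with overtaking can store unbounded information even when its receiver never replies. We isolate a condition on the table, called *nestedness*, under which a suitable scheduling of sends and receives turns the channel into counters with nested zero tests. When the condition fails, that channel alone makes reachability undecidable. For instance, a one-way channel with unordered priority levels is decidable with two levels and undecidable with three. A one-way flush channel is undecidable as well.

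*Networks.* Two further obstacles arise in a network. One is a *bypass*, a second route that synchronizes the two ends of a channel. The other is a connected pair of channels that each provide a zero test. Our main result is that there are no other obstacles. We also determine the complexity of every decidable topology.

*Related work.* The closest results are [6] and the theorem of Aalbersberg and Hoogeboom [1]. The latter says that disjointness of rational trace languages is decidable exactly when the independence relation is a transitive forest. In our terms, it concerns one channel with a symmetric table. Tables that need not be symmetric are the *semi-commutations* of Clerbout and Latteux [7]. Lossy channels give a different classification [4], which we do not consider.

We use three techniques from the study of communicating timed processes by Clemente, Herbreteau, Stainer and Sutre [5]: letting a receiver run ahead of its sender while counters record the lag, operating a counter against a passive partner, and composing independent components sequentially. The eager schedules that we use on cycles follow [11]. Our upper bounds rest on known results about nested zero tests [16,9,10].

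*Outline.* Sec. 2 defines the model. Sec. 3 relates individual channels to counters, and Sec. 4 classifies topologies. Sec. 5 concludes. The appendix contains all proofs omitted from the main text.

## 2 Communicating Automata with Overtaking

A *policy* is a finite nonempty set $K$ of *classes* with a relation ${\lhd}\subseteq K\times K$. We read $a\lhd b$ as "a message of class $b$ may overtake an earlier message of class $a$". Let
$$\mathrm{Out}(a)=\{b\mid a\lhd b\},\qquad \mathrm{In}(b)=\{a\mid a\lhd b\}.$$
A set $F\subseteq K$ is *free* if $F\times F\subseteq{\lhd}$. The policy is *FIFO* if $\lhd$ is empty. It is a *bag* if $K$ is free, and it is *ordered* if it is not a bag. Two sets are *comparable* if one contains the other.

A *topology* $\mathcal T$ is a finite nonempty directed multigraph. Its vertices are *processes*, its edges are *channels*, and each channel carries a policy. A channel is *cyclic* if it lies on a directed cycle, and *acyclic* otherwise. We write SCC for strongly connected component.

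**Definition 1.** *A* system *over $\mathcal T$ consists of a finite set $M$ of* payloads *and a nondeterministic finite automaton for each process. The* messages *of a channel with classes $K$ are the elements of $K\times M$. The actions of a process are sends $c!x$ on its outgoing channels, receives $c?x$ on its incoming channels, and silent moves.*

We apply $\lhd$ to messages through their classes. Each channel holds a word. The action $c!x$ appends $x$ to it. The action $c?x$ turns $wxw'$ into $ww'$, provided that $y\lhd x$ for every letter $y$ of $w$. Thus overtaking is permitted, never forced.

A *run* starts in initial states with empty channels, and ends in final states. It is *complete* if all channels are empty at the end. For a fixed topology, *reachability* asks whether a given system has a complete run, and *control-state reachability* asks whether it has a run. The second problem reduces to the first, by letting each process drain its incoming channels after it has finished. We prove decidability for the first problem and undecidability for the second.

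*Reorderings.* A *matching* from a word $u$ to a word $v$ is a letter-preserving bijection between their positions such that $x\lhd y$ whenever an occurrence of $x$ precedes an occurrence of $y$ in $u$ and follows it in $v$. We write $u\rightsquigarrow v$ if there is one. The words are *compatible* if $uu'\rightsquigarrow vv'$ for some $u',v'$. In every run, the words sent and received on a channel are compatible. Inverting $\lhd$ exchanges the roles of $u$ and $v$ in both notions.

The next three lemmas are proved in Appendix A.

**Lemma 1.** *A system has a complete run if, and only if, there are an interleaving of words accepted by its processes and, for each channel, a matching from the word sent to the word received, such that on cyclic channels every send precedes the matched receive.*

Suppose that a message $z$ occurs at least $k$ times in both $u$ and $v$. The *lag* $\delta(x)$ at the $k$-th $z$ is the number of $x$'s before that occurrence in $u$, minus the corresponding number in $v$.

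**Lemma 2.** *Let $u,v$ be compatible and $x\ne z$. At every $z$ where the lag is defined, $x\not\lhd z$ implies $\delta(x)\le0$, and $z\not\lhd x$ implies $\delta(x)\ge0$.*

An ordered channel has distinct messages $x\not\lhd z$. We encode the bits $0$ and $1$ by $xzzx$ and $zxxz$, and letters of larger alphabets by bit strings of a fixed length. A word is *terminated* if it ends with a marker $\dashv$ that does not occur earlier.

**Lemma 3.** *If the projections of two compatible words on $\{x,z\}$ are the codes of terminated words, then these terminated words are equal.*

*Counter automata.* A counter automaton is a finite automaton that increments and decrements counters, and tests sets of counters for zero. It starts and accepts with all counters zero. Its tests are *nested* if the tested sets form a chain under inclusion. We use the following results.

- With counters in $\mathbb N$ and nested tests, reachability is decidable [16], in Ackermannian time [9]. It is Ackermann-hard already without tests [8,13].
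- With counters in $\mathbb Z$ and a fixed number of distinct nested tests, reachability is in NP [10].

## 3 Channels and counters

In this section we analyze one channel. The idea is to interleave its sends and receives so that only the *number* of outstanding messages of each kind matters. On an acyclic channel, Lemma 1 even allows a message to be received before it is sent.

Formally, fix a letter-preserving bijection between two words $u$ and $v$. A *schedule* interleaves the sends of $u$ with the receives of $v$. The earlier of two paired events *opens* the message, and the later one *closes* it. In between, the message is *pending*. A pending message of class $a$ has *type* $a^+$ if it was opened by its send, and type $a^-$ otherwise. The *pass set* of a type is
$$S(a^+)=\mathrm{Out}(a),\qquad S(a^-)=\mathrm{In}(a).$$
A schedule is *safe* if, whenever a message of class $t$ is opened, $t$ belongs to the pass set of every message already pending.

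**Lemma 4.** *A bijection that has a safe schedule is a matching.*

*Proof.* Let $x$ be sent before $y$ and received after $y$. The first of their four events is the send of $x$ or the receive of $y$. In the first case, $y$ is opened while $x$ is pending with positive type. In the second, $x$ is opened while $y$ is pending with negative type. Either way, safety gives $x\lhd y$. ∎

The *type graph* is the undirected bipartite graph in which $a^+$ and $b^-$ are adjacent when $a\lhd b$. Equivalently, a type $\xi$ is adjacent to the type of class $t$ and opposite sign exactly when $t\in S(\xi)$.

**Definition 2.** *An acyclic channel is*

- nested *if, on every path of two or three vertices in its type graph, one pass set contains the others;*
- testing *if $S(\xi)\cup S(\eta)\neq K$ for some adjacent types $\xi,\eta$.*

*A cyclic channel is*

- nested *if every set $\mathrm{In}(b)$ is free, and any two sets $\mathrm{Out}(a),\mathrm{Out}(e)$ that intersect are comparable;*
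- testing *if $\emptyset\ne\mathrm{Out}(a)\ne K$ for some class $a$.*

FIFO and bag channels are nested and not testing. We call a pending message *restricted* if its pass set is not $K$.

*From channels to counters.* Safety can be checked by zero tests, but these tests need not be nested. We therefore keep a set $\Gamma$ of types that overapproximates the pending ones and is pruned only according to the size of pass sets. Initially $\Gamma$ is empty. When a message of class $t$ is about to be opened, we proceed as follows.

1. Let $k$ be the least size of the pass set of a pending message, or $\infty$ if none is pending. Delete from $\Gamma$ all types $\xi$ with $|S(\xi)|<k$.
2. Check that $t\in S(\xi)$ for every $\xi\in\Gamma$.
3. Add the type of the new message to $\Gamma$.

The schedule is *layered* if all checks succeed. Since $\Gamma$ always contains the pending types, layered schedules are safe.

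The *eager* schedule performs the next receive whenever its message has been sent, and the next send otherwise. It uses positive types only.

**Lemma 5 (Scheduling Lemma).** *On a nested channel, every matching has a layered schedule during which the pass sets of $\Gamma$ form a chain. If the channel is cyclic, the eager schedule has this property. If the channel is not testing, then in addition at most one restricted message is pending at any time.*

*Proof.* *Acyclic channels.* If nothing is pending, perform the next send. Otherwise, pick a pending message with a smallest pass set, and let $\xi$ be its type. Perform the next receive if $\xi$ is positive, and the next send if $\xi$ is negative. We show by induction that the checks succeed, that the pass sets of $\Gamma$ form a chain, and that types of opposite signs in $\Gamma$ are adjacent.

Only openings matter, and an opening with nothing pending is immediate. So let the event open a message of class $t$ and type $\eta$, whose sign is opposite to that of $\xi$. This message and the chosen pending one are sent and received in opposite orders, so $t\in S(\xi)$. After step 1, every $\zeta\in\Gamma$ satisfies $S(\zeta)\supseteq S(\xi)$. Hence the check succeeds.

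If $\zeta$ has the sign of $\xi$, then $\zeta$ is adjacent to $\eta$, and their pass sets are comparable by nestedness. Otherwise $\zeta=\eta$, or $\eta,\xi,\zeta$ is a path. One pass set on this path contains the others, and $S(\xi)\subseteq S(\zeta)$, so $S(\eta)$ and $S(\zeta)$ are comparable again.

Suppose that the channel is not testing. If a restricted message is pending, then $S(\xi)\ne K$. The sets $S(\xi)$ and $S(\eta)$ are comparable and have union $K$. Thus $S(\eta)=K$, and the new message is not restricted.

*Cyclic channels.* Consider an opening of class $t$ in the eager schedule. The next message to be received, of class $b$, has not been sent yet. It overtakes all pending messages, so their classes lie in $\mathrm{In}(b)$. Either it is the message now being opened, or it overtakes that one too, and then $t$ lies in the free set $\mathrm{In}(b)$. In both cases $t$ is in the pass set of every pending message. As before, the check succeeds because $\Gamma$ gives a chain.

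If $\mathrm{Out}(t)$ is empty, the chain is preserved. Otherwise $t$ lies in some free set $\mathrm{In}(b')$, so $t\in\mathrm{Out}(t)$. Then $\mathrm{Out}(t)$ meets every pass set of $\Gamma$, and is comparable with it.

Finally, if the channel is not testing, a restricted message has an empty pass set. Nothing is opened while it is pending. ∎

We now define the *monitor* of a nested channel, a counter automaton that reads sends and receives. It has counters $x^+$ and $x^-$ for every message $x$, except that $x^-$ is absent on cyclic channels. A send of $x$ either increments $x^+$ or decrements $x^-$. A receive either increments $x^-$ or decrements $x^+$. Increments are openings, and decrements are closings. Safety is enforced as follows.

- If the channel is not testing, restricted messages are kept in the control state instead of in counters. At most one is allowed at a time, and none at acceptance. Every opening is checked against it.
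- If the channel is testing, the control state holds $\Gamma$. At an opening, the monitor guesses $k$ and tests for zero all counters whose pass set has size less than $k$. It then prunes $\Gamma$ accordingly and performs steps 2 and 3.

These tests are nested. In an accepted sequence, each closing can be paired with an earlier opening on the same counter, or with the one stored in the control state. The checks make the resulting schedule safe. Together with Lemmas 4 and 5, this gives the following.

**Proposition 1.** *Every sequence accepted by the monitor is a schedule of a matching, in which sends precede their receives if the channel is cyclic. The monitor accepts the schedules of Lemma 5. The monitor of a bag accepts every schedule, subject to sends preceding their receives if it is cyclic.*

*From counters to channels.* Nestedness cannot be weakened. If it fails on an acyclic channel, one of three patterns occurs in the policy or its inverse. The first lets one ordered stream overtake another, which gives a queue. The second passes a number back and forth between sender and receiver, with exact multiplications and divisions. The third gives two counters with separate zero tests. On a cyclic channel, the two ends can take turns by passing a token, and the reductions are simpler. Appendix B proves the following.

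**Proposition 2.** *Control-state reachability is undecidable over every topology with a channel that is not nested.*

## 4 Decidability of topologies

We now combine the schedules of different channels. An ordered channel constrains the timing of both its ends. A cyclic bag only requires sends to precede receives, and an acyclic bag imposes no timing constraint.

**Definition 3.** *A* bypass *of an ordered channel $c$ from $p$ to $q$ is a possibly empty walk from $p$ to $q$ that avoids $c$, and whose steps follow ordered channels in either direction or cyclic channels forward. A* cluster *is a connected component of the undirected graph formed by all processes and all channels that are ordered or cyclic.*

*From networks to counters.* Assume that all channels are nested, that no ordered channel has a bypass, and that each cluster has at most one testing channel. Given a system, let $\mathcal C$ be the product of its processes with the monitors of all channels. We enlarge each zero test with threshold $k$ to the counters of *all* testing channels whose pass set has size less than $k$. The tests of $\mathcal C$ are then nested, and their number depends only on the topology.

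**Proposition 3.** *Under these assumptions, the system has a complete run if, and only if, $\mathcal C$ accepts. For a fixed topology, $\mathcal C$ has polynomial size.*

*Proof.* The size bound is immediate. If $\mathcal C$ accepts, Proposition 1 and Lemma 1 give a complete run.

Conversely, take a complete run $\rho$ with its matchings. For each ordered channel, fix the schedule of Lemma 5, eager if the channel is cyclic. Form a directed graph on the events of $\rho$, with an edge from $\alpha$ to $\beta$ when

- $\alpha$ precedes $\beta$ on the same process,
- $\alpha$ precedes $\beta$ in the schedule of an ordered channel, or
- $\alpha$ is a send on a cyclic bag and $\beta$ is its receive.

We claim that this graph is acyclic. No ordered channel is a self-loop, since a self-loop has the empty bypass. So edges within a process agree with its own order, and the events of a process or of an ordered channel induce a strict total order. In particular, there is no cycle of length two.

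Take a shortest cycle. It has no chord, so it contains at most two events, and at most one edge, of each ordered channel. Its edges between different processes form a nonempty closed walk in the topology. If this walk follows an ordered channel backward, the rest of it is a bypass of that channel. Hence all its steps are forward, and all its channels are cyclic.

If a send $\alpha$ precedes a receive $\beta$ in an eager schedule, then some message sent no earlier than $\alpha$ is received no later than $\beta$. So $\alpha$ precedes $\beta$ in $\rho$. Thus every edge of the cycle agrees with the order of $\rho$, which is impossible. This proves the claim.

No edge joins different clusters. We may therefore order the events topologically, one cluster after another. The resulting sequence is accepted by all processes and monitors. While one cluster runs, the counters of the testing channels of other clusters are zero. So the enlarged tests succeed too. ∎

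*From counters to networks.* The two assumptions on the topology are necessary. A bypass lets the sender of a channel tell the receiver what to remove, which turns the channel into a queue. A nested testing channel provides a counter with zero tests, and this counter can be operated from either end. Within a cluster, two such counters can be made to follow the same program. The next two results are proved in Appendix C.

**Proposition 4.** *Control-state reachability is undecidable over every topology in which an ordered channel has a bypass.*

**Proposition 5.** *Control-state reachability is undecidable over every topology with two nested testing channels in one cluster.*

*Decidability and complexity results.* Propositions 2–5 and the decidability of nested zero tests yield the classification.

**Theorem 1 (Decidability).** *Reachability over a topology is decidable if, and only if,*

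1. *every channel is nested,*
2. *no ordered channel has a bypass, and*
3. *every cluster contains at most one testing channel.*

*The same holds for control-state reachability.*

The three conditions can be checked in polynomial time. The structure of the monitors also gives the exact complexity (see Appendix C.3).

**Theorem 2 (Complexity).** *Over a fixed topology that satisfies the conditions of Theorem 1, reachability is*

- *Ackermann-complete if there is a directed cycle or a policy that is not symmetric;*
- *otherwise, NP-complete if some policy is not FIFO;*
- *otherwise, NL-complete.*

*Remark 1.* For FIFO and bag channels, only condition 2 remains, and it describes the frontier found in [6]. For one acyclic channel with a reflexive and symmetric policy, nestedness says that adjacent classes have comparable closed neighborhoods. This is the transitive-forest condition of [1].

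*Remark 2.* A flush channel [2] has four classes. An *ordinary* message is unconstrained. A *forward flush* overtakes nothing, a *backward flush* is never overtaken, and a *two-way flush* has both restrictions. In a priority channel, a higher level may overtake a lower one. For two processes we obtain the following, where "Ack." means Ackermann-complete.

| Channel from $p$ to $q$ | Alone | With a bag from $q$ to $p$ |
|---|---|---|
| ordinary and two-way flush | NP-complete | Ack. |
| ordinary and backward flush | Ack. | Ack. |
| ordinary and forward flush | Ack. | undecidable |
| all four flush classes | undecidable | undecidable |
| two unordered priority levels | Ack. | undecidable |
| three unordered priority levels | undecidable | undecidable |
| two FIFO priority levels | undecidable | undecidable |

The channel of the first row is testing. Hence a pipeline $p\to q\to r$ of two such channels is undecidable.

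## 5 Conclusions and future work

We have classified all topologies of perfect channels with overtaking policies, by decidability and by the complexity of reachability. Since Proposition 3 preserves the word performed by each process, Theorem 1 also holds when processes have local counters without zero tests.

As usual for channel systems, the payload alphabet is part of the input. For a single acyclic channel, twelve distinct messages suffice in our undecidability proofs. If each class has only one message, which gives a semi-commutation on a bare alphabet, our upper bounds still apply but these reductions do not. We leave that finer classification open. Another direction is to combine overtaking with message losses, as [4] does for FIFO channels.

## A Proofs of Section 2

*Proof of Lemma 1.* In a complete run, match each receive with the occurrence that it removes. Conversely, sort the interleaving by a topological order of the SCCs, keeping the order within each SCC. Every send now precedes its receive. Let each receive remove its matched occurrence. Any message ahead of that occurrence was sent earlier and is received later, so it may be overtaken. ∎

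*Proof of Lemma 2.* Fix a matching from $uu'$ to $vv'$, and let $x\not\lhd z$. One of the first $k$ occurrences of $z$ in $v$ is matched with the $k$-th or a later occurrence in $uu'$. It cannot overtake any $x$ that precedes the $k$-th $z$ in $u$. All these $x$'s therefore precede the $k$-th $z$ in $v$, and $\delta(x)\le0$. The other claim follows by inverting the policy. ∎

*Proof of Lemma 3.* Suppose that both codes have an $i$-th bit. Count the $x$'s before the $(2i-1)$-th and before the $2i$-th $z$. The counts are $(2i-1,2i-1)$ for the bit $0$, and $(2i-2,2i)$ for the bit $1$. Neither pair is componentwise below the other, so Lemma 2 forces the bits to agree. Thus one terminated word is a prefix of the other, and they are equal. ∎

## B Proofs of Section 3

In every reduction, an accepting machine gives a complete run, and any run gives an accepting machine. Unused processes do nothing. Messages with different names are distinct, even if their classes coincide.

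### B.1 Undecidable problems

A *queue machine* is a finite automaton over actions $\mathrm{enq}(m)$ and $\mathrm{deq}(m)$. We require the enqueued and dequeued sequences of every accepted word to be terminated. The machine *succeeds* if these sequences are equal for some accepted word. This is undecidable, even under the guarantee that in every such word the $k$-th enqueue precedes the $k$-th dequeue. Indeed, the standard simulation of a Turing machine keeps a nonempty configuration in the queue until a last phase that enqueues $\dashv$ and then only dequeues.

A *register machine* is a finite automaton with one register in $\mathbb N$, initially $0$. A transition labeled $(k,r,k',r')$ replaces a value $kn+r$ by $k'n+r'$, where $n\in\mathbb N$. Whether a final state is reachable is undecidable, by the encoding of two counters as $2^i3^j$ [14]. We may assume that an accepting run is nonempty and that its last transition produces $0$.

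The associated *two-counter program* replaces each transition by the following *round*, written with unit updates:
$$X{-}{=}r;\ Y{+}{=}r';\ (X{-}{=}k;\ Y{+}{=}k')^*;\ \text{test } X=0;\ (Y{-}{=}1;\ X{+}{=}1)^*;\ \text{test } Y=0.$$
Even over $\mathbb Z$, a run that passes its tests keeps both counters nonnegative and simulates the register machine. For acceptance of the register machine, the very last test is irrelevant.

We also need end markers. Suppose that $u$ contains equally many messages $\mathsf s$ and $\mathsf t$, and so does $v$. Here we allow $\mathsf s=\mathsf t$. Let $\sharp,\flat$ be fresh messages with $\mathsf s\not\lhd\sharp$ and $\flat\not\lhd\mathsf t$. If $u\sharp\flat$ and $v\sharp\flat$ are compatible, Lemma 2 gives $\delta(\mathsf s)\le0$ at $\sharp$ and $\delta(\mathsf t)\ge0$ at $\flat$. Hence $u$ and $v$ contain the same number of $\mathsf t$'s.

### B.2 Acyclic channels

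**Lemma 6.** *If an acyclic channel is not nested, its policy or the inverse policy contains one of the following patterns. The classes need not be distinct.*

- **(P1)** $\{a,a'\}\times\{b,b'\}\subseteq{\lhd}$, *with* $a\not\lhd a'$ *and* $b\not\lhd b'$.
- **(P2)** $a\lhd b$, $s\in\mathrm{Out}(a)\setminus\mathrm{In}(b)$ *and* $t\in\mathrm{In}(b)\setminus\mathrm{Out}(a)$, *with* $\{s,t\}\not\subseteq\mathrm{In}(a)$ *and* $\{s,t\}\not\subseteq\mathrm{Out}(b)$.
- **(P3)** *A free set $\{a,e\}$, types $\xi=a^+$ and $\eta=e^\sigma$ with $\sigma\in\{+,-\}$, and classes*
$$s\in S(\xi)\setminus S(\eta),\qquad t\in S(\eta)\setminus S(\xi),\qquad f\in S(\xi)\cap S(\eta),$$
*such that $s\not\lhd f$ and, for each of $a$ and $e$, its sets $\mathrm{In}$ and $\mathrm{Out}$ are comparable.*

*Proof.* Assume that (P1) and (P2) occur in neither policy. Whenever $a\lhd a$, the sets $\mathrm{In}(a)$ and $\mathrm{Out}(a)$ are then comparable, since otherwise (P2) holds with $b=a$.

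Suppose first that $a\lhd b$, with $s\in\mathrm{Out}(a)\setminus\mathrm{In}(b)$ and $t\in\mathrm{In}(b)\setminus\mathrm{Out}(a)$. If $a\not\lhd a$, then $(a,a,s,b)$ is an instance of (P1). If $b\not\lhd b$, then $(a,t,b,b)$ is one. So $a\lhd a$ and $b\lhd b$. As (P2) fails, $t\in\mathrm{In}(a)$ or $s\in\mathrm{Out}(b)$. Inversion exchanges these alternatives, so assume the first. Since $t\notin\mathrm{Out}(a)$, we get $\mathrm{Out}(a)\subseteq\mathrm{In}(a)$, and thus $b\lhd a$. This is (P3) with $e=f=b$ and $\eta=b^-$.

Otherwise, adjacent types always have comparable pass sets, and nestedness fails on a path of three vertices. Up to inversion, this path is $a^+,f^-,e^+$. Necessarily $\mathrm{In}(f)\subseteq\mathrm{Out}(a)\cap\mathrm{Out}(e)$, and $\mathrm{Out}(a),\mathrm{Out}(e)$ are incomparable. As $a,e\in\mathrm{In}(f)$, the set $\{a,e\}$ is free. Choose $s\in\mathrm{Out}(a)\setminus\mathrm{Out}(e)$ and $t\in\mathrm{Out}(e)\setminus\mathrm{Out}(a)$. Then $s\notin\mathrm{In}(f)$, and we have (P3) with $\eta=e^+$. ∎

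For each pattern we construct a sender and a receiver. If the machine accepts, they accept words $u\rightsquigarrow v$. If they accept compatible words, the machine accepts. Exchanging the two automata handles the inverse policy. Matchings below pair equal messages in order of occurrence.

*Pattern (P1).* Lemma 3 gives a code $A$ over classes $a,a'$ and a code $B$ over classes $b,b'$, using disjoint messages. The sender follows a queue machine, sending $A(m)$ for $\mathrm{enq}(m)$ and $B(m)$ for $\mathrm{deq}(m)$. The receiver reads $A(m_1)B(m_1)\cdots A(m_n)B(m_n)$ for an arbitrary terminated word $m_1\cdots m_n$.

If the words are compatible, Lemma 3 shows that the machine succeeds. Conversely, in a successful word the $j$-th enqueue precedes the $k$-th dequeue for all $j\le k$. So the only overtakings needed are of $A$-messages by $B$-messages, and these are allowed.

*Pattern (P2).* Take messages $x_0,x_1$ of class $a$, messages $y_0,y_1$ of class $b$, and messages $\mathsf s,\mathsf t$ of classes $s,t$. Indices of $x$ and $y$ are read modulo $2$. The receiver follows a register machine. For its $j$-th transition $(k,r,k',r')$, it reads a word of
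$$x_j^{\,r}\,y_j^{\,r'}\,(x_j^{\,k}\,y_j^{\,k'})^*\ \mathsf t\,\mathsf s.$$
Let $i_j$ and $o_j$ be the numbers of $x_j$'s and $y_j$'s in this word. In its $j$-th round, the sender sends $\mathsf t\,(y_jx_{j+1})^{m_j}\,\mathsf s$ for an arbitrary $m_j$. Both finish with markers $\sharp\flat$, of classes $b$ and $a$.

Suppose that the words are compatible. They have the same number $N$ of rounds. Write $\mathsf t_j,\mathsf s_j$ for the $j$-th occurrences of $\mathsf t,\mathsf s$, and apply Lemma 2.

- The lag of $x_j$ is the same at $\mathsf t_j$ and $\mathsf s_j$. It is nonpositive at $\mathsf t_j$, and nonnegative at one of the two because $\{s,t\}\not\subseteq\mathrm{In}(a)$. Hence it is zero.
- For $j<N$, the lag of $y_j$ is the same at $\mathsf s_j$ and $\mathsf t_{j+1}$. It is nonnegative at $\mathsf s_j$, and nonpositive at one of the two because $\{s,t\}\not\subseteq\mathrm{Out}(b)$. Hence it is zero.

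By induction on $j$, we obtain $i_1=0$ and $o_j=m_j=i_{j+1}$ for $j<N$. So the receiver has followed an accepting run.

Conversely, given an accepting run, put $m_j=o_j$. Then $y$'s overtake only $x$'s and $\mathsf t$'s, the $\mathsf s$'s overtake only $x$'s, and there is no other overtaking. All of these are allowed.

*Pattern (P3).* Take messages $x,\bar x,g_0,g_1$ of class $a$, messages $y,\bar y$ of class $e$, messages $h_0,h_1$ of class $f$, and $\mathsf s,\mathsf t$ as before. We keep $\bar x$ only if $t\in S(a^-)$, in which case $S(\xi)\subseteq S(a^-)$. We keep $\bar y$ only if $s\in S(e^{-\sigma})$, in which case $S(\eta)\subseteq S(e^{-\sigma})$. A message that is not kept is erased from all words. For $d,d'\in\{-1,0,1\}$, let
$$B_i(d,d')=h_i\,g_i\;x^{1+d}\,\bar x^{\,1-d}\;y^{1+\sigma d'}\,\bar y^{\,1-\sigma d'}.$$

The sender follows the two-counter program. For an update $(d,d')$ of $(X,Y)$, it sends $B_0(d,d')$ if the test of $X$ in the current round is still to come, and $B_1(d,d')$ otherwise. It sends $\mathsf t$ for a test of $X$, and $\mathsf s$ for a test of $Y$. The receiver reads a word of
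$$\big(B_0(0,0)^*\ \mathsf t\ B_1(0,0)^*\ \mathsf s\big)^*.$$
Both finish with markers $\sharp\flat$, of classes $f$ and $a$.

Suppose that the words are compatible, with $N$ rounds each. At every $\mathsf s$ or $\mathsf t$ we have $\delta(h_i)=\delta(g_i)$. This value is nonpositive at $\mathsf t$ because $a\not\lhd t$, and nonnegative at $\mathsf s$ because $s\not\lhd f$. The lag of $h_0$ is unchanged from $\mathsf t_j$ to $\mathsf s_j$. The lag of $h_1$ is zero at $\mathsf t_1$ and unchanged from $\mathsf s_j$ to $\mathsf t_{j+1}$. So both lags vanish at all these positions, except possibly $\mathsf s_N$. Wherever they vanish, the two sides have completed equally many blocks, and for the messages kept,
$$\delta(x)=X,\qquad\delta(\bar x)=-X,\qquad\delta(y)=\sigma Y,\qquad\delta(\bar y)=-\sigma Y.$$

At $\mathsf t$, Lemma 2 applied to $x$ gives $X\le0$. If $\bar x$ is kept, the same argument gives $-X\le0$. If it is not, then $t\not\lhd a$, which gives $X\ge0$. Thus $X=0$.

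At $\mathsf s$, the condition $s\notin S(e^\sigma)$ gives $Y=\sigma\delta(y)\le0$. If $\bar y$ is kept, it also gives $-Y\le0$. If it is not, then $s\notin S(e^{-\sigma})$ gives $Y\ge0$. So all tests but possibly the last are passed, and the register machine accepts.

Conversely, take an accepting run, and give the receiver the same numbers of blocks. Schedule each block by sending $h_i$, receiving it, sending the rest, and receiving the rest. Receive each $\mathsf s,\mathsf t,\sharp,\flat$ right after it is sent.

Messages of classes $a,e$ within a block are opened while only these classes are pending, and $\{a,e\}$ is free. Between blocks $X,Y\ge0$. So pending $x$'s and $\bar x$'s have pass sets containing $S(\xi)$, and pending $y$'s and $\bar y$'s have pass sets containing $S(\eta)$. This allows opening $h_i$ at any block, $\mathsf t$ when $X=0$, and $\mathsf s$ when $Y=0$. Nothing is pending when the markers are sent. The schedule is safe, and Lemma 4 applies.

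### B.3 Cyclic channels

A *token program* on an SCC is a finite automaton whose states are located at processes of that SCC. A transition either performs an action of the current process, or *crosses* an outgoing channel of the SCC in a chosen class.

We implement it as follows. To cross, the active process sends a fresh message of the chosen class, whose payload is the next state, and becomes idle. An idle process resumes the program on receiving such a message. The program ends at a designated process, which accepts only then. The others accept when idle. Since only one process is active at a time, a crossing succeeds exactly when its class may overtake everything left in that channel.

Let $c$ be a cyclic channel that is not nested. The programs below store data only in $c$. They move between its ends along directed paths, crossing $c$ in a class $b$ that may overtake all the data.

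Suppose that $a,a'\in\mathrm{In}(b)$ and $a\not\lhd a'$. The program follows a queue machine. It enqueues at the source of $c$ and dequeues at its target, using a code over classes $a,a'$. A successful word gives a complete run, and Lemma 3 gives the converse.

Otherwise all sets $\mathrm{In}(b)$ are free, and some incomparable sets $\mathrm{Out}(a),\mathrm{Out}(e)$ share a class $b$. Represent $X$ and $Y$ by the numbers of copies in $c$ of a message of class $a$ and a message of class $e$. These can be received in any order, since $\{a,e\}\subseteq\mathrm{In}(b)$. Crossing $c$ in a class of $\mathrm{Out}(e)\setminus\mathrm{Out}(a)$ tests $X=0$. Crossing it in a class of $\mathrm{Out}(a)\setminus\mathrm{Out}(e)$ tests $Y=0$. This simulates the two-counter program and completes the proof of Proposition 2. ∎

## C Proofs of Section 4

### C.1 Bypasses

*Proof of Proposition 4.* Among all ordered channels and their bypasses, choose a channel $c$ from $p$ to $q$ and a bypass $\pi$ with the fewest backward steps. We may assume that $\pi$ repeats no process.

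We claim that for every bag $d$ on $\pi$, say from $p'$ to $q'$, there is a directed path from $q'$ to $p'$ that avoids $c$. Suppose not, and let $R$ be the set of processes reachable from $q'$ by directed paths avoiding $c$. Then $p'\notin R$. As $d$ is cyclic, a simple directed path from $q'$ to $p'$ exists, and it must use $c$. Its final part $\gamma$, from $q$ to $p'$, lies outside $R$.

The part of $\pi$ from $q'$ to $q$ must therefore leave $R$. It can only do so by following an ordered channel $c'$ backward, from its target in $R$ to its source outside $R$. Starting at that source, follow $\pi$ to $q$, then $\gamma$, then $d$, then $\pi$ to the target of $c'$. This walk avoids $c'$, and the channels of $\gamma$ are cyclic. It is a bypass of $c'$ with fewer backward steps than $\pi$, a contradiction.

Now let $p$ follow a queue machine. For $\mathrm{enq}(m)$, it sends the code of $m$ on $c$. For $\mathrm{deq}(m)$, it *announces* $m$ along $\pi$, and $q$ then receives the code of $m$ from $c$. Each later process on $\pi$ repeatedly guesses a letter, performs its part on the preceding step of $\pi$, and then its part on the following step. It stops after $\dashv$. The steps work as follows.

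- On an ordered channel, traversed in either direction, the source sends the code of $m$ and the target receives it.
- On a bag, the source sends $m$ and waits for an acknowledgment, which the target emits after receiving $m$. Acknowledgments are fresh messages naming this bag. They travel along a fixed directed path avoiding $c$, and processes may relay them at any time.

In any run, consecutive processes on $\pi$ handle the same terminated word. This follows from Lemma 3 on ordered channels, and on bags from the fact that at most one letter is in transit. Lemma 3 on $c$ then shows that the queue machine succeeds.

Conversely, given a successful word, carry out each announcement step by step before $p$ continues. All channels other than $c$ are empty between steps, and the required code is at the head of $c$. This gives a complete run. ∎

### C.2 Testing channels

**Lemma 7.** *Let an acyclic channel be nested and testing, and call either of its ends active. There are a fixed automaton for the other end, and an encoding of increments, decrements and zero tests of an integer counter by the active end, with the following properties. If the words of the two ends are compatible, all tests are passed. If all tests are passed and no update follows the last test, the other end accepts a word that gives a matching.*

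*Proof.* There are classes with $f\lhd a$, $f\not\lhd t$ and $t\not\lhd a$. By nestedness, and up to inversion, $\mathrm{Out}(f)\subseteq\mathrm{In}(a)$. Hence $a\lhd a$. If $a\not\lhd f$, then $f\in\mathrm{In}(a)\setminus\mathrm{Out}(a)$, so $\mathrm{Out}(a)\subseteq\mathrm{In}(a)$ and $a\not\lhd t$. In this case replace $f$ by $a$. We may thus assume $a\lhd f$ as well.

Take messages $x,y$ of class $a$, $h$ of class $f$, and $\mathsf t$ of class $t$. The active end uses $hx$ for an increment, $hy$ for a decrement, and $\mathsf t$ for a test. The other end accepts $((hx\,hy)^*\,\mathsf t)^*$. Both finish with markers $\sharp\flat$, of classes $a$ and $f$.

Compatible words have equally many $\mathsf t$'s. At each of them, $\delta(h)=\delta(x)+\delta(y)$, while $\delta(h)\le0$ and $\delta(x),\delta(y)\ge0$. So all three lags vanish. The passive word has equally many $x$'s and $y$'s before each $\mathsf t$, hence so does the active one.

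Conversely, if all tests are passed, choose the passive word with the same letter counts in each segment delimited by the $\mathsf t$'s. Distinct messages among $h,x,y$ may overtake each other in both directions, so there is a matching. ∎

A cyclic testing channel also provides a counter, to a token program on its SCC. Choose $b\in\mathrm{Out}(a)$ and $t\notin\mathrm{Out}(a)$. The value is the number of copies of one message of class $a$. The token normally crosses the channel in class $b$, and crossing it in class $t$ is a zero test.

*Proof of Proposition 5.* Let $c_1,c_2$ be the two channels. Contract the SCCs of their cluster, keeping the acyclic ordered channels as undirected edges. Take a shortest path $U_0,\dots,U_n$ from an SCC containing an end of $c_1$ to an SCC containing an end of $c_2$, possibly with $n=0$. By minimality, the path uses neither channel. If $c_i$ is acyclic, its other end lies off the path, and we give that end the passive automaton of Lemma 7. If the two passive ends coincide, we interleave their automata.

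Each $U_j$ runs a token program. It guesses a sequence of instructions along an accepting control path of the two-counter program, followed by $\dashv$. It sends or receives the code of this sequence on the adjacent edges of the path. In addition, $U_0$ executes the instructions on $X$ using $c_1$, and $U_n$ executes those on $Y$ using $c_2$.

In any run, Lemma 3 forces all guessed sequences to be equal, and all their tests are passed. So the register machine accepts. Conversely, an accepting run of the two-counter program stays nonnegative, and updates neither counter after its last test. Lemmas 7 and 1 then give a complete run. ∎

### C.3 Complexity

*Proof of Theorem 2.* Proposition 3 and [9] give the Ackermannian upper bound in all cases.

*Ackermann-hardness.* We reduce from counter automata over $\mathbb N$ with unit updates and no tests. A directed cycle must contain a bag, since otherwise its channels would have bypasses. A token program can store all counters in this bag, using one payload per counter.

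Suppose instead that there is no directed cycle, and that some policy has $a\lhd b$ and $b\not\lhd a$. By nestedness, and up to inversion, $\mathrm{In}(b)\subseteq\mathrm{Out}(a)$, so $a\lhd a$. Take messages $x_1,\dots,x_d$ of class $a$ and $z$ of class $b$. For a transition with effect $w\in\{-1,0,1\}^d$, the sender sends $x_1^{1+w_1}\cdots x_d^{1+w_d}z$. The receiver reads a word of $(x_1\cdots x_dz)^*$.

At the $k$-th $z$, the lag of $x_i$ is the value of counter $i$ after $k$ steps. In a complete run, it is nonnegative by Lemma 2, and it is zero at the end. Conversely, given an accepting run of the counter automaton, schedule each step by sending its $x_i$'s, receiving the $x_i$'s, and then sending and receiving $z$. Only the type $a^+$ is pending when $z$ is opened, so the schedule is safe.

*Membership in NP.* Assume that there is no directed cycle and that all policies are symmetric. Then $S(a^+)=S(a^-)$. In $\mathcal C$, replace each pair $x^+,x^-$ by one integer counter holding their difference. On a channel that is not testing, this loses nothing. Restricted messages are still in the control state, and by symmetry every other class belongs to all pass sets.

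On a testing channel, the monitor still guesses whether an event is an opening or a closing, but the guess may now be wrong. It treats a guessed opening as before. For a guessed closing of class $t$, it requires $\Gamma$ to contain a type of class $t$, and updates the counter. It then prunes $\Gamma$ by a zero test and performs the check of step 2.

For soundness, pair equal messages in order of occurrence, so that the counters give the pending messages. The set $\Gamma$ always covers their classes. Whatever the guess, every true opening is checked against all classes pending before it. The schedule is therefore safe.

For completeness, use the schedule of Lemma 5. By safety and symmetry, two messages that are pending together have related classes. After a closing of class $t$, prune at the least size of a pending pass set, or completely if nothing is pending. Since $\Gamma$ gives a chain, every remaining pass set contains $t$, and the new check succeeds. This extra pruning preserves the invariants of Lemma 5.

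We obtain an integer counter automaton of polynomial size with a fixed number of nested tests, and [10] applies.

*NP-hardness.* If a nested acyclic channel has $a\lhd b$, comparability of $\mathrm{Out}(a)$ and $\mathrm{In}(b)$ gives $a\lhd a$ or $b\lhd b$. So the channel has an unordered class. Using this class, the sender sends the vertices along a walk in a given graph, and the receiver reads each vertex once, in a fixed order. A complete run exists exactly when the graph has a Hamiltonian path.

*NL-completeness.* If all policies are FIFO, every pending message is restricted and no channel is testing. Then $\mathcal C$ has no counters, and it can be explored in nondeterministic logarithmic space. Nonemptiness of a single finite automaton gives the lower bound. ∎
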